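\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newcommand{\PP}{{\bf P}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{On the degree of a finite apolar scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ranestad--Schreyer bound for the cactus rank from a single
apolar form to square matrices of forms. Under the original hypothesis this
adds a Betti number to the bound. It also shows that the $n\times n$ permanent
has cactus rank at least $\binom{2n}{n}-\binom{2n-2}{n-1}$. A second
inequality asymptotically doubles the known lower bounds for the Waring ranks
of the permanent and the hafnian: the permanent has rank at least
$(1-o(1))\binom{2n}{n}$, and the $2n\times 2n$ hafnian has rank equal to
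$(1-o(1))2^{2n-1}$.
\end{abstract}

\maketitle

Fix an algebraically closed field $K$ of characteristic zero and a form $F$ of
positive degree in $T=K[x_0,\ldots,x_N]$. The ring $S=K[y_0,\ldots,y_N]$ acts
on $T$ through $y_i=\partial/\partial x_i$. We write $F^{\bot}$ for the ideal
of operators that kill $F$, and put $S_F=S/F^{\bot}$ and
$\deg F^{\bot}=\dim S_F$. All dimensions of modules are dimensions over $K$.
A finite scheme $\Gamma\subset\PP(T_1)$ is called apolar to $F$ when its
saturated ideal $I_\Gamma$ lies in $F^{\bot}$. The least degree of such a
scheme is the cactus rank $cr(F)$. The least degree of a reduced one is the
rank $r(F)$, which is the least number of powers of linear forms with sum $F$.

Ranestad and Schreyer \cite{RS} proved that
\begin{equation}\label{RS}
cr(F)\geq \frac1d\,\deg F^{\bot}
\end{equation}
if $F^{\bot}$ is generated in degrees at most $d$. Derksen and Teitler
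\cite{DT} used the companion inequality
\begin{equation}\label{DT}
\deg\Gamma\geq \deg F^{\bot}-\dim lS_F ,
\end{equation}
where $\Gamma$ is apolar and $l$ is a linear form without zeros on $\Gamma$.
In the other direction, there is always an apolar scheme of degree at most
$\deg F^{\bot}$ supported at one point, see \cite{BR} and
\cite[Section 2.2]{DT}. As $d\geq2$, the bound \eqref{RS} never exceeds half
of this number. We shall strengthen both \eqref{RS} and \eqref{DT}.

Our main examples are the permanent $\per_n$ of a generic $n\times n$ matrix
and the hafnian $\haf_n$ of a generic symmetric $2n\times2n$ matrix. Shafiei
\cite{Sha} deduced from \eqref{RS} the bounds
$cr(\per_n)\geq\frac12\binom{2n}{n}$ and $cr(\haf_n)\geq 2^{2n-2}$. Up to lower
order terms these are the best bounds that we know of in the literature, also
for the rank. For determinants and Pfaffians, \cite{DT} gains a factor $3/2$
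by moving $l$ with a connected symmetry group, but the stabilizer of the
permanent is too small for this, as observed in \cite{BT}. For $n=3$ one has
$cr(\per_3)\geq14$ by \cite{BT} and $r(\per_3)=16$ by \cite{Shi}. A degreewise
version of \eqref{RS} for tensors is applied to monomials and elementary
symmetric polynomials in \cite{HJKKS}. The permanent tensor of that paper is
the polarization of $x_1\cdots x_n$, and not of the form $\per_n$.

If the Hilbert function of a finitely generated graded $S$-module $R$ is
eventually constant, we denote this constant by $\deg R$. For $R=S/I_\Gamma$
it is $\deg\Gamma$, and a form without zeros on $\Gamma$ is a nonzerodivisor
on $R$. For an $s\times s$ matrix $M$ over $S$, let $\rk_F M$ be the rank of
the $K$-linear map that $M$ induces on $(S_F)^{s}$.

\begin{proposition}\label{matrix}
Let $\Gamma$ be a finite scheme apolar to $F$, and let
$$M:\bigoplus_{j=1}^sS(-b_j)\to\bigoplus_{i=1}^sS(-a_i)$$
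be a homogeneous matrix whose determinant has no zeros on $\Gamma$. Then
$$\deg(\det M)\cdot\deg\Gamma\;\geq\; s\cdot\deg F^{\bot}-\rk_F M .$$
\end{proposition}

\begin{proof}
Put $R=S/I_\Gamma$. Since $\det M$ is a nonzerodivisor on $R$, multiplication
with the adjugate shows that $M\otimes R$ is injective. There is a constant
$c$ with $\dim R_{\leq t}=t\deg\Gamma+c$ for large $t$. Counting dimensions in
degrees at most $t$, we find that the cokernel of $M\otimes R$ has dimension
$$\Bigl(\sum b_j-\sum a_i\Bigr)\deg\Gamma=\deg(\det M)\cdot\deg\Gamma .$$
It maps onto the cokernel of $M\otimes S_F$, because $R$ maps onto $S_F$.
\end{proof}

The inequalities \eqref{RS} and \eqref{DT} are cases with $s=1$. The first
improves when the apolar form of degree $d$ is factored into two matrices.

\begin{corollary}\label{betti}
Assume that $F^{\bot}$ is generated in degrees at most $d$, or only that
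$(F^{\bot})_d$ has no base points. Let $g\in (F^{\bot})_d$ be general, and let
$\beta$ be the value of the Betti numbers $\dim\Tor_i^{S/(g)}(S_F,K)$ for
large $i$. Then
$$cr(F)\geq\frac1d\Bigl(\deg F^{\bot}+\frac{\beta}{2^N}\Bigr).$$
In particular \eqref{RS} is strict unless $S_F$ has finite projective
dimension over $S/(g)$.
\end{corollary}

\begin{proof}
Write $g=\sum y_ig_i$ with $g_i=\frac1d\,\partial g/\partial y_i$. These forms
have degree $d-1\geq 1$. Let $\Lambda$ be the exterior algebra on
$e_0,\ldots,e_N$, and let $\iota_i$ be the contractions with the dual basis.
The operator
$$\sum y_i\,\iota_i+\sum g_i\,e_i\wedge(\,\cdot\,)$$
on $S\otimes\Lambda$ has square $g$ and interchanges the odd and even parts.
So it consists of two homogeneous matrices $\varphi,\psi$ of size $2^N$ with
$\det\varphi\cdot\det\psi=g^{2^N}$. In large homological degrees the
differentials of Tate's free resolution of $K$ over $S/(g)$ are alternately
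$\varphi$ and $\psi$, see \cite{Ta}. Hence
$$\beta=2^N\deg F^{\bot}-\rk_F\varphi-\rk_F\psi ,$$
and this number is constant on a dense open set of forms $g$. Given a finite
apolar scheme $\Gamma$, we choose $g$ in this set without zeros on $\Gamma$.
Adding the inequalities of Proposition \ref{matrix} for $\varphi$ and $\psi$
gives $2^Nd\deg\Gamma\geq2^N\deg F^{\bot}+\beta$.
\end{proof}

For a nondegenerate quadric with $N\geq1$, for instance,
$\deg F^{\bot}=N+3$ and $d=2$. The matrices $\varphi,\psi$ are linear, so each
has rank at most $2\cdot 2^N$ on $S_F$. The corollary raises the bound
$(N+3)/2$ to the true value $N+1$.

For $n\geq2$ and $m\geq1$ consider the forms of degree $n$
$$\per_{n,m}=\sum_{\sigma_2,\ldots,\sigma_m}\;\prod_{i=1}^n
x_{i,\sigma_2(i),\ldots,\sigma_m(i)},\qquad
\haf_n=\sum_{\mu}\prod_{\{i,j\}\in\mu}x_{ij},$$
where the $\sigma_k$ run over the permutations of $\{1,\ldots,n\}$ and $\mu$
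over the perfect matchings of $\{1,\ldots,2n\}$. Thus $\per_{n,1}$ is a
squarefree monomial and $\per_{n,2}=\per_n$. Let
$B(n)=K[u_1,\ldots,u_n]/(u_1^2,\ldots,u_n^2)$, with basis
$u_I=\prod_{i\in I}u_i$. The substitutions
$y_{i_1,\ldots,i_m}\mapsto u_{i_1}\otimes\cdots\otimes u_{i_m}$ and
$y_{ij}\mapsto u_iu_j$ induce isomorphisms
\begin{equation}\label{alg}
S_{\per_{n,m}}\cong\bigoplus_{t=0}^n\bigl(B(n)_t\bigr)^{\otimes m},\qquad
S_{\haf_n}\cong\bigoplus_{t=0}^nB(2n)_{2t}.
\end{equation}
Indeed, $S$ maps onto each algebra on the right, and taking complements of
index sets shows that multiplication into the one-dimensional piece $t=n$ is a
perfect pairing. A monomial of degree $n$ in $S$ maps to the basis element of
this piece if it sends the form to $1$, and otherwise it maps to $0$ and kills
the form. The kernel thus agrees with the annihilator in degree $n$, and by
the perfect pairing in every degree. In particular
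$$\deg\per_n^{\bot}=\binom{2n}{n},\qquad \deg\haf_n^{\bot}=2^{2n-1}.$$

In the next proof Clifford matrices take the place of the symmetry group in
\cite{DT}. They have been applied to the permanent before, for the purpose of
approximating its value \cite{CRS}.

\begin{corollary}\label{cactus}
For $n\geq 2$,
$$cr(\per_n)\geq\binom{2n}{n}-\binom{2n-2}{n-1}\quad\text{and}\quad
cr(\haf_n)\geq3\cdot2^{2n-3}.$$
More generally, for all $m\geq 1$,
$$cr(\per_{n,m})\geq\sum_{t=0}^n\binom nt^m-\sum_{t=0}^{n-1}\binom{n-1}t^m
\geq\bigl(1-2(2/3)^m\bigr)\deg\per_{n,m}^{\bot}.$$
\end{corollary}

\begin{proof}
Let $C(n)$ be the Clifford algebra of dimension $2^n$ with generators
$\gamma_1,\ldots,\gamma_n$, where $\gamma_i^2=1$ and
$\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\neq j$. We view its elements as
matrices by left multiplication. The operators
$\theta_i=u_i\otimes\gamma_i$ on $B(n)\otimes C(n)$ anticommute and have
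square zero. The product of the $\theta_i$ with $i\in I$ maps $1\otimes C(n)$
isomorphically to $u_I\otimes C(n)$. So $B(n)\otimes C(n)$ is a free module of
rank $2^n$, generated in degree $0$, over the exterior algebra on the
$\theta_i$. For $0\neq c\in K^n$, the operator $\theta(c)=\sum c_i\theta_i$
therefore has rank $2^n\binom{n-1}{t}$ on $B(n)_t\otimes C(n)$.

Let $\Gamma$ be apolar to $F=\per_{n,m}$. For
$c^{(1)},\ldots,c^{(m)}\in K^n$ form the linear matrix of size $s=2^{nm}$
$$M=\sum c^{(1)}_{i_1}\cdots c^{(m)}_{i_m}\;y_{i_1,\ldots,i_m}\;
\gamma_{i_1}\otimes\cdots\otimes\gamma_{i_m}.$$
At a point $p$ of $\Gamma$ some coordinate $y_{i_1,\ldots,i_m}$ is nonzero,
and $M(p)$ is invertible if each $c^{(k)}$ is the $i_k$-th unit vector. Thus
$\det M(p)$ is a nonzero polynomial in the $c^{(k)}$, and for a general choice
$\det M$ has no zeros on $\Gamma$. By \eqref{alg}, $M$ acts in degree $t$ as
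$\theta(c^{(1)})\otimes\cdots\otimes\theta(c^{(m)})$ on
$(B(n)_t\otimes C(n))^{\otimes m}$. Hence
$\rk_FM=s\sum_t\binom{n-1}{t}^m$. As $\deg(\det M)=s$, Proposition
\ref{matrix} gives the first bound for $\per_{n,m}$, and with $m=2$ the bound
for $\per_n$. The second bound for $\per_{n,m}$ follows from
$$\binom{n-1}{t}=\frac{n-t}{n}\binom nt=\frac{t+1}{n}\binom n{t+1}
\leq\frac23\max\left\{\binom nt,\binom n{t+1}\right\}.$$

For the hafnian we use $C(2n)$, vectors $c,c'\in K^{2n}$ and the matrix
$$M=\sum_{i<j}(c_ic'_j-c_jc'_i)\,y_{ij}\,\gamma_i\gamma_j$$
of size $s=2^{2n}$. Unit vectors show again that $\det M$ has no zeros on
$\Gamma$ for general $c,c'$. Now $M$ acts as $\theta(c)\theta(c')$ on the even
part of $B(2n)\otimes C(2n)$. Its rank is $s$ times the dimension $2^{2n-3}$
of the even part of an exterior algebra on $2n-2$ generators. So
$\deg\Gamma\geq2^{2n-1}-2^{2n-3}$.
\end{proof}

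Thus the cactus rank of $\per_{n,m}$ is asymptotic to the length of its apolar
algebra as $m\to\infty$, uniformly in $n$. For $\per_n$ and $\haf_n$ we have
reached about three quarters of the length. The last quarter corresponds to
the term $\dim lS_F$ in \eqref{DT}, with $l$ a variable. We recover most of it
by a commutator argument in the spirit of Strassen \cite{St}. It is stated for
modules, as we shall apply it to the pieces of a filtration.

\begin{proposition}\label{comm}
Let $l,a,b,z\in S_1$. Let $R$ be a finitely generated graded $S$-module with
eventually constant Hilbert function, on which $l$ is a nonzerodivisor. If $Q$
is a quotient of $R$ of finite length that is killed by $a^2$, $b^2$ and
$ab-lz$, then
$$\deg R\geq\dim Q-\dim lQ+\dim z^2lQ .$$
In particular, if these three quadrics lie in $F^{\bot}$, then
$\dim z^2lS_F$ may be added to the right hand side of \eqref{DT}.
\end{proposition}

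\begin{proof}
Write $Q=R/J$ and $W=(J+lR)/lR$. Since $l$ is a nonzerodivisor,
$$\deg R=\dim R/lR=\dim Q/lQ+\dim W,$$
and we have to show that $\dim W\geq\dim z^2lQ$.

For $(v,w)\in R\oplus R$ put $f=av+bw$. Then $af-lzw$ and $bf-lzv$ lie in $J$.
So the classes of $af$ and $bf$ modulo $lR$ define a linear map
$$\pi:R\oplus R\to W\oplus W.$$
Suppose that $\pi(v,w)=0$, say $af=lp$ and $bf=lq$ with $p,q\in R$. Then
$l(bp-aq)=0$, whence $bp=aq$. In $Q$ we have $lp=lzw$ and $lq=lzv$, and
therefore
$$z^2lv=zlq=abq=b^2p=0,\qquad z^2lw=zlp=abp=a^2q=0 .$$
The surjection $R\oplus R\to z^2lQ\oplus z^2lQ$ given by multiplication with
$z^2l$ thus vanishes on the kernel of $\pi$. It follows that
$2\dim z^2lQ\leq2\dim W$.
\end{proof}

An apolar scheme may well meet the hyperplane $l=0$. If it is reduced, we can
split off the points on that hyperplane, as Carlini, Catalisano and Geramita
\cite{CCG} do for monomials, and continue with another linear form.

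\begin{proposition}\label{reduced}
For $i=1,\ldots,k$ let $l_i,a_i,b_i,z_i$ be linear forms such that $a_i^2$,
$b_i^2$ and $a_ib_i-l_iz_i$ lie in $F^{\bot}$. Let $A_i\subset S_F$ be the
annihilator of $l_1,\ldots,l_i$, with $A_0=S_F$, and put $L_i=l_iA_{i-1}$.
Then
$$r(F)\geq\deg F^{\bot}-\dim A_k-\sum_{i=1}^k\dim L_i/z_i^2L_i .$$
\end{proposition}

\begin{proof}
Let $\Gamma$ be reduced and apolar to $F$. Let $\Gamma_i\subset\Gamma$ consist
of the points where at least one of $l_1,\ldots,l_i$ is nonzero, and let $P_i$
be its ideal in $P_0=S/I_\Gamma$. The module $P_{i-1}/P_i$ has degree
$|\Gamma_i\setminus\Gamma_{i-1}|$. The form $l_i$ is a nonzerodivisor on it,
having no zeros on $\Gamma_i\setminus\Gamma_{i-1}$. For $j\leq i$ the elements
of $l_jP_i$ vanish at all points of $\Gamma$, so $l_jP_i=0$ because $\Gamma$
is reduced. The image $\overline P_i$ of $P_i$ in $S_F$ is therefore contained
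in $A_i$.

We apply Proposition \ref{comm} to the quotient
$Q_i=\overline P_{i-1}/\overline P_i$ of $P_{i-1}/P_i$ and get
$$|\Gamma_i\setminus\Gamma_{i-1}|\geq\dim Q_i-\dim l_iQ_i/z_i^2l_iQ_i .$$
On a module of finite length, the kernel and the cokernel of $z_i^2$ have the
same dimension. This dimension can thus increase neither in a submodule nor in
a quotient. Since $l_iQ_i$ is a quotient of $l_i\overline P_{i-1}\subset L_i$,
we have $\dim l_iQ_i/z_i^2l_iQ_i\leq\dim L_i/z_i^2L_i$. Now sum over $i$ and
use that
$\sum\dim Q_i=\deg F^{\bot}-\dim\overline P_k\geq\deg F^{\bot}-\dim A_k$.
\end{proof}

\begin{corollary}\label{waring}
For $n\geq2$,
$$r(\per_n)\geq\binom{2n}{n}-\frac{10\cdot4^n}{n}
=\bigl(1-O(n^{-1/2})\bigr)\binom{2n}{n}$$
and
$$\Bigl(1-\frac{20}{\sqrt n}\Bigr)2^{2n-1}\leq r(\haf_n)\leq2^{2n-1}.$$
The two lower bounds also hold for the degree of any apolar scheme supported
at one point.
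\end{corollary}

\begin{proof}
The upper bound comes from the usual averaging over signs,
$$2^{2n}\,n!\,\haf_n=\sum_{\varepsilon\in\{\pm1\}^{2n}}
\varepsilon_1\cdots\varepsilon_{2n}
\Bigl(\sum_{i<j}\varepsilon_i\varepsilon_jx_{ij}\Bigr)^n .$$
A monomial survives on the right only if each of the $2n$ indices occurs an
odd number of times in it, that is, exactly once. The vectors $\varepsilon$
and $-\varepsilon$ give the same summand, so $2^{2n-1}$ powers suffice.

For the lower bounds we regard $S_F$, by \eqref{alg}, as a subalgebra of
$$B(n)\otimes B(n)=K[u_1,\ldots,u_n,v_1,\ldots,v_n]/(u_i^2,v_i^2).$$
It is spanned by the $u_Iv_J$ for which $|I|-|J|$ is zero if $F=\per_n$, and
even if $F=\haf_n$. Put $u=\sum u_i$ and $v=\sum v_i$. In both cases
$$l_i=u_iv_i,\quad a_i=u_iv,\quad b_i=uv_i,\quad z_i=z=uv\qquad
(i=1,\ldots,n)$$
are linear forms in the $y$'s that satisfy the hypothesis of Proposition
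\ref{reduced}. The ideal $A_i$ is spanned by the monomials of $S_F$ with
$\{1,\ldots,i\}\subset I\cup J$. In particular
$$\dim A_n\leq3^n\leq 2\cdot4^n/n.$$
The ideal $L_i$ is spanned by the monomials of $A_{i-1}$ with $i\in I\cap J$.

Fix $i$, put $q=n-i$, and let $u',v'$ be the sums of the $u_j$, respectively
the $v_j$, with $j>i$. By the head of a monomial we mean its factor in the
variables of index at most $i$. At most $3^{i-1}$ heads occur in $L_i$.
Multiplication by $z$ agrees with multiplication by $u'v'$ up to terms with a
head of higher degree. Ordering the heads by decreasing degree, we obtain a
filtration of the $K[z]$-module $L_i$ with at most $3^{i-1}$ quotients. Each
quotient $X$ is the span of those monomials in $E=B(q)\otimes B(q)$ for which
$|I|-|J|$ has a fixed value, if $F=\per_n$, or a fixed parity, if $F=\haf_n$.
On $X$ the form $z$ acts as $u'v'$.

The maps $u':B(q)_t\to B(q)_{t+1}$ are the inclusion matrices of subsets of a
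$q$-set, and have maximal rank in characteristic zero \cite{Go}. So $B(q)$ is
a direct sum of
$$w_q=\dim B(q)/u'B(q)=\binom{q}{\lfloor q/2\rfloor}
\leq\frac{2^q}{\sqrt{q+1}}\leq2^{n-i}\sqrt{\frac in}$$
cyclic graded $K[u']$-modules. In the last step we used $i(n-i+1)\geq n$.

For the permanent, take two such cyclic summands, with generators $e$ and
$e'$. The part of $X$ in their tensor product is spanned by the
$(u')^{j}e\otimes(v')^{j'}e'$ with $j-j'$ fixed, so it is cyclic or zero over
$K[z]$. Thus $\dim X/zX\leq w_q^2$. The dimension of the cokernel of $z$ is
subadditive in exact sequences, and $\dim L_i/z^2L_i\leq2\dim L_i/zL_i$.
Hence
$$\sum_{i=1}^n\dim L_i/z^2L_i\leq
2\sum_{i=1}^n3^{i-1}w_{n-i}^2\leq
\frac{2\cdot4^{n-1}}{n}\sum_{i\geq1}i\Bigl(\frac34\Bigr)^{i-1}
=\frac{8\cdot4^n}{n}.$$

For the hafnian, $X$ is a direct summand of the $K[z]$-module $E$, so
$$\dim X/zX\leq\dim E/u'E+\dim E/v'E=2^{q+1}w_q .$$
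This gives
$$\sum_{i=1}^n\dim L_i/z^2L_i\leq
\frac{4^{n}}{\sqrt n}\sum_{i\geq1}\sqrt i\,\Bigl(\frac34\Bigr)^{i-1}
\leq\frac{8\cdot4^n}{\sqrt n},$$
since the series is at most $\sqrt{16\cdot4}$ by the Cauchy--Schwarz
inequality. Both lower bounds for the rank now follow from Proposition
\ref{reduced} with $k=n$.

Finally, let $\Gamma$ be apolar and supported at one point. Some variable is
nonzero there, and after permuting the indices it is $l_1$. Proposition
\ref{comm} gives $\deg\Gamma\geq\deg F^{\bot}-\dim L_1/z^2L_1$, and the
estimates above apply.
\end{proof}

Corollary \ref{waring} determines asymptotically the rank of the hafnian and,
with \cite{BR}, the least degree of a connected apolar scheme for both forms.
Two questions are not settled here. The cactus ranks of $\per_n$ and $\haf_n$
are located only between $\frac34-o(1)$ and $1$ times the length of the apolar
algebra. And our lower bound for $r(\per_n)$ is smaller, by a factor of order
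$\sqrt n$, than the upper bound $4^{n-1}$ that follows from Glynn's formula
\cite{Gl}.

\end{document}
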